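\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Cubic vertex-transitive graphs of girth six: a short proof]
{A short proof of the classification of cubic vertex-transitive graphs of girth six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poto\v{c}nik and Vidali classified the finite cubic vertex-transitive graphs of girth $6$ and determined their signatures. We give a short, self-contained proof of their theorem. In place of an analysis of the possible signatures, it uses three cases, according to whether two hexagons share a path of length $3$, share a path of length $2$ but none of length $3$, or share no path of length $2$.
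\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The study of symmetric cubic graphs goes back at least to Tutte~\cite{t47}, and a recurring lesson of the subject is that short cycles leave such a graph little freedom. Arc-transitive cubic graphs of small girth were described by Feng and Nedela~\cite{fn06} and by Conder and Nedela~\cite{cn07}, and Kutnar and Maru\v{s}i\v{c}~\cite{km09} listed those of girth $6$. Under the weaker assumption of vertex-transitivity, girth at most $5$ was settled in~\cite{ejs19,pv19}, and girth $6$ by Poto\v{c}nik and Vidali~\cite{pv22}. The aim of this paper is to give a simpler proof of the last result.

We call a $6$-cycle a \emph{hexagon} and write $\epsilon(e)$ for the number of hexagons through an edge $e$. Consider a cubic graph of girth $6$. If the values of $\epsilon$ on the three edges at a vertex, listed in non-decreasing order, form the same triple at every vertex, then this triple is the \emph{signature} of the graph~\cite{pv19}. Maps, truncations and the graphs $\Psi_n$, $\Sigma_n$, $\Delta_n$ are defined in Section~\ref{sec:def}.

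\begin{theorem}[Poto\v{c}nik and Vidali]
\label{thm:main}
A finite connected cubic graph $\G$ of girth $6$ is vertex-transitive if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $\G$ is the skeleton of a toroidal map of type $\{6,3\}$;
\item $\G$ has signature $(1,1,2)$ and is the skeleton of the truncation of an arc-transitive map of type $\{3,\ell\}$, where $\ell\ge 7$;
\item $\G$ has signature $(0,1,1)$ and is the truncation of a $6$-regular graph with respect to an arc-transitive dihedral scheme;
\item $\G$ is the Desargues graph, whose signature is $(4,4,4)$.
\end{enumerate}
The graphs in the table below have girth $6$, belong to class {\rm (a)} and have the signatures shown. All other graphs in class {\rm (a)} have signature $(2,2,2)$.
\begin{center}
\upshape
\begin{tabular}{|l|c|}
\hline
graph & signature\\
\hline
$\Psi_7$ (Heawood graph) & $(8,8,8)$\\
$\Psi_8$ (M\"obius--Kantor graph) & $(6,6,6)$\\
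$\Psi_9\cong\Delta_3$ & $(4,5,5)$\\
$\Sigma_3$ (Pappus graph) & $(4,4,4)$\\
$\Psi_n$, $n\ge 10$ & $(3,4,5)$\\
$\Sigma_n$ and $\Delta_n$, $n\ge 4$ & $(2,3,3)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

This is~\cite[Theorem~1]{pv22}. We have made explicit that the graphs in (a)--(c) are required to have girth $6$. The constructions alone do not ensure this: the cube, for instance, is the skeleton of a toroidal map of type $\{6,3\}$. The theorem also gives the following consequence, noted in~\cite{pv22}.

\begin{corollary}
\label{cor:faces}
If the skeleton of a toroidal map of type $\{6,3\}$ has girth $6$ and is not in the table above, then each of its hexagons bounds a face.
\end{corollary}

The proof in~\cite{pv22}, the only one known to us, starts from $27$ candidate signatures. Several are handled by theorems from~\cite{pv19}. The rest are treated by growing the graph from an edge, with a separate case analysis for each value of the largest entry. We ask instead how long a path two hexagons can share. If they can share three edges, then three paths of length $3$ have the same ends, and apart from two small graphs these paths colour the edges of $\G$ as in a dihedral Cayley graph. If they can share two edges but not three, then $\G$ can be read off from the surroundings of one well-chosen hexagon. Otherwise the hexagons give a map or a truncation directly. The signatures of the exceptional graphs come from a single formula.

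We use no earlier classification result, but several ingredients are known and are reproved only for completeness. Lemma~\ref{lem:maps} combines the standard description of toroidal maps (see~\cite{ad09,t91}) with a result of Wilson~\cite{w06}. The edge labels in Lemma~\ref{lem:words} are used in a similar way in~\cite{pv22,s22}. Lemma~\ref{lem:cut} is in essence the girth $6$ case of a theorem of Nedela and \v{S}koviera~\cite{ns95}, and we prove it by the method of atoms~\cite{m71}. Lemma~\ref{lem:generic} follows~\cite{pv19}. Finally, Dobson, Hujdurovi\'c, Imrich and Ortner~\cite{dhio25} also reach the Pappus and Desargues graphs by examining the neighbours of a hexagon, as we do in Lemma~\ref{lem:two}; they assume that an automorphism rotates the hexagon by one step. What is new here is the division into cases and the arguments of Sections~\ref{ssec:three} and~\ref{ssec:two}, which replace the long case analysis of~\cite{pv22}.

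Section~\ref{sec:def} collects definitions and auxiliary results, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Definitions and notation}
\label{sec:def}

\subsection{Graphs}

All graphs are finite, except for the hexagonal tiling of the plane. They are also simple, except that a graph being truncated may have loops and parallel edges. A \emph{$k$-path} is a path with $k$ edges, and a \emph{corner} at $v$ is a $2$-path with middle vertex $v$. In a cubic graph, each edge $e$ at $v$ is missing from exactly one corner at $v$; we say that this corner and $e$ are \emph{opposite}.

Whenever $M$ is a perfect matching of a cubic graph, $F$ denotes the complementary $2$-factor. The \emph{type} of a path or cycle is then the word in the letters $F$ and $M$ that records where its successive edges lie.

\subsection{Dihedral schemes}
\label{ssec:schemes}

A \emph{dihedral scheme} on a graph $\Lambda$ arranges the arcs leaving each vertex in an unoriented cycle. Its \emph{truncation} is the cubic graph whose vertices are the arcs of $\Lambda$, each joined to its inverse and to its two neighbours in the scheme. The scheme is \emph{arc-transitive} if the automorphisms of $\Lambda$ preserving it are transitive on arcs. In that case the truncation is vertex-transitive.

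Conversely, let $\G$ be a cubic graph with a perfect matching $M$. Contracting the cycles of $F$ gives a graph $\G/F$ with edge set $M$, whose arcs correspond to the vertices of $\G$. The cycles of $F$ define a dihedral scheme on $\G/F$, and its truncation is $\G$. If $\G$ is vertex-transitive and $M$ is invariant under $\Aut(\G)$, then this scheme is arc-transitive.

\subsection{Maps}

A \emph{map} is a cellular embedding of a connected graph, its \emph{skeleton}, in a closed surface. It has \emph{type} $\{\ell,k\}$ if all faces have length $\ell$ and all vertices have valence $k$. A map induces a dihedral scheme on its skeleton, and truncating this scheme gives the skeleton of the truncated map. If a family of cycles in a connected cubic graph contains every corner exactly once, then attaching a disc along each cycle produces a map.

Let $A$ be an abelian group and $S$ a $3$-element subset whose differences generate $A$. The connected cubic graph $\Haar(A,S)$ has vertex set $A\times\{0,1\}$ and, for all $g\in A$ and $s\in S$, an edge with \emph{label} $s$ joining $(g,0)$ to $(g+s,1)$. Translating $S$ gives an isomorphic graph. The translations by $A$ and the map $(g,i)\mapsto(-g,1-i)$ are automorphisms, so $\Haar(A,S)$ is vertex-transitive.

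\begin{lemma}
\label{lem:maps}
The simple skeletons of toroidal maps of type $\{6,3\}$ are exactly the graphs $\Haar(A,S)$ with $A$ finite. Every vertex-transitive map of type $\{6,3\}$ whose skeleton has girth $6$ is toroidal.
\end{lemma}

\begin{proof}
Realise each face of a map of type $\{6,3\}$ as a regular hexagon of side $1$. The surface becomes a flat torus or Klein bottle, so the map is the quotient of the hexagonal tiling of the plane by a freely acting group $K$ of symmetries. The skeleton of the tiling is $\Haar(L,\{0,s_1,s_2\})$, where $s_1,s_2$ is a basis of its translation lattice $L$. The quotient is a torus exactly when $K$ is a subgroup of finite index in $L$. The first claim follows on taking $A=L/K$.

For the Klein bottle, choose coordinates in which $K$ is generated by $(x,y)\mapsto(x+r,-y)$ and $(x,y)\mapsto(x,y+s)$, where $r,s>0$. The axes of the glide reflections in $K$ are the lines $y\in\frac s2\Z$. Automorphisms of the map lift to isometries that normalise $K$ and hence permute these lines. So if the map is vertex-transitive, all vertices of the tiling are at the same distance $\delta$ from the nearest axis, and their heights satisfy $y\equiv\pm\delta \pmod{s/2}$.

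Take a vertex together with a higher and a lower neighbour. Two of the three heights are congruent modulo $s/2$, so $s/2\le\sqrt3$. The non-zero vectors of $L$ of length at most $2\sqrt3$ have length $\sqrt3$, $3$ or $2\sqrt3$, and each moves a vertex by at most four edges. Hence the skeleton of the quotient has a cycle of length at most $4$.
\end{proof}

\subsection{The exceptional graphs}
\label{ssec:special}

With $k=3/\gcd(3,n)$, put
\begin{align*}
\Psi_n&=\Haar(\Z_n,\{0,1,3\}) && (n\ge7),\\
\Sigma_n&=\Haar(\Z_n\times\Z_3,\{(0,1),(0,-1),(1,0)\}) && (n\ge3),\\
\Delta_n&=\Haar(\Z_{3n},\{0,k,n\}) && (n\ge3).
\end{align*}
In~\cite{pv22} these appear as Cayley graphs of a dihedral group $\la\rho,\tau\ra$, multiplied by $\Z_3$ in the case of $\Sigma_n$. The two descriptions correspond under $(g,0)\mapsto\rho^{-g}$ and $(g,1)\mapsto\rho^g\tau$, the $\Z_3$-coordinate being left unchanged. Note that $\Delta_3=\Psi_9$.

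Both $\Sigma_n$ and $\Delta_n$ have the form
\begin{equation}
\label{eq:chain}
\Haar(A,\{d,-d,f\}),\qquad A=\la d,f\ra,\quad |A|=3n,\quad d\text{ of order }3,
\end{equation}
with $nf=0$ for $\Sigma_n$ and $nf=\pm d$ for $\Delta_n$. For $\Delta_n$, translate $S$ by $n$, take $d=n$ and $f=k+n$, and observe that $3\nmid k+n$.

\begin{lemma}
\label{lem:words}
The graph $\Haar(A,S)$ has girth $6$ if and only if no ordering $(a,b,c)$ of $S$ satisfies $2a=2b$ or $2a=b+c$. In that case the value of $\epsilon$ for each label is obtained by starting from $2$ and
\begin{itemize}
\item adding $1$ for $a$ and for $b$ whenever an unordered pair satisfies $3a=3b$;
\item adding $3,2,1$ for $a,b,c$, respectively, whenever an ordering satisfies $3a=2b+c$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph is bipartite, and a walk of even length is closed exactly when the alternating sum of its labels is $0$. Along a cycle, consecutive labels differ. Up to rotation, reversal and renaming, the cyclic words of length $4$ with this property are $abab$ and $abac$, which close when $2a=2b$ and $2a=b+c$, respectively. Those of length $6$ are
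\[
abcabc,\qquad ababab,\qquad ababac,\qquad abacbc.
\]
The first always closes. The others close when $3a=3b$, $3a=2b+c$ and $2a=2c$, respectively, so the last does not occur in girth $6$. Hexagons through an arc labelled $s$ correspond to closing words that begin with $s$. Counting the rotations and reversals of the first three words by their initial letter gives the rule.
\end{proof}

We now verify the table in Theorem~\ref{thm:main}. For $S=\{0,1,3\}$, the expressions $2a-2b$ and $2a-b-c$ are non-zero and at most $6$ in absolute value, so $\Psi_n$ has girth $6$. The values of $3a-3b$ are $\pm3,\pm6,\pm9$, and those of $3a-2b-c$ are as follows.
\[
\begin{array}{c|cccccc}
(a,b,c)&(1,0,3)&(3,0,1)&(3,1,0)&(0,3,1)&(0,1,3)&(1,3,0)\\
\hline
3a-2b-c&0&8&7&-7&-5&-3
\end{array}
\]
Thus the labels $0,1,3$ have $\epsilon$-values $4,5,3$ if $n\ge10$. They have values $5,5,4$ if $n=9$, values $6,6,6$ if $n=8$, and values $8,8,8$ if $n=7$.

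In~\eqref{eq:chain}, the element $f$ has order $n$ modulo $\la d\ra$. Hence no relation of Lemma~\ref{lem:words} that involves $f$ can hold, except possibly when $n=3$ and $f$ has coefficient $3$. Of the two remaining relations, $2d=-2d$ fails and $3d=-3d$ holds. So $\Sigma_n$ and $\Delta_n$ have girth $6$, and their signature is $(2,3,3)$ for $n\ge4$. In $\Sigma_3$ we have $3a=3b$ for all pairs and never $3a=2b+c$. Its signature is therefore $(4,4,4)$, and each of its $3$-paths, being labelled $abc$ or $aba$, lies on exactly one hexagon.

The \emph{Desargues graph} is the inclusion graph between the $2$-subsets and the $3$-subsets of a $5$-set. It is vertex-transitive and has no $4$-cycles. Along a $3$-path starting at a $2$-set, one element is removed and two new ones are added. These can be added in either order, so every $3$-path lies on exactly one hexagon. Each edge is the middle edge of four $3$-paths, so the signature is $(4,4,4)$. This graph is not of the form $\Haar(A,S)$. Indeed, a group of order $10$ admits no relation $3a=3b$ with $a\ne b$, while a relation $3a=2b+c$ would put some edge on at least five hexagons.

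\subsection{An auxiliary result}

For a set $X$ of vertices, let $\partial X$ be the number of edges with exactly one end in $X$.

\begin{lemma}
\label{lem:cut}
Let $\G$ be a connected cubic vertex-transitive graph of girth $6$ with vertex set $V$. If $4\le|X|\le|V|-4$, then $\partial X\ge6$.
\end{lemma}

\begin{proof}
Among the sets in this range of sizes, choose $X$ with $\partial X$ minimal and, subject to that, with $|X|$ minimal. Then $|X|\le|V|/2$. If $|X|\le6$, then $X$ induces a forest or a hexagon, and $\partial X\ge6$. So assume $|X|\ge7$.

Suppose that an image $Y\ne X$ of $X$ under an automorphism meets $X$. Counting edges gives
\[
\partial(X\cap Y)+\partial(X\cup Y)\le2\,\partial X,\qquad
\partial(X\setminus Y)+\partial(Y\setminus X)\le2\,\partial X.
\]
If $|X\cap Y|\ge4$, then both sets in the first inequality are in the range. Otherwise both sets in the second are. Accordingly, $X\cap Y$ or $X\setminus Y$ contradicts the choice of $X$.

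It follows that the setwise stabiliser of $X$ is transitive on $X$. By connectivity some vertex of $X$ has a neighbour outside $X$, so all of them do, and $\partial X\ge|X|\ge7$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

In this section $\G$ is a connected cubic vertex-transitive graph of girth $6$ with vertex set $V$. We start with two observations.

First, two distinct $3$-paths with the same ends form a hexagon. Hence a $3$-path lies on two hexagons exactly when its ends are joined by three $3$-paths. We call two such vertices \emph{partners}.

Second, define the \emph{weight} of a corner to be the number of hexagons containing it, and let $h$ be the number of hexagons through a vertex. Both corners opposite an edge $e$ have weight $h-\epsilon(e)$. Consequently, if some weight occurs on exactly one corner at each vertex, then the edges opposite these corners form a perfect matching that is invariant under $\Aut(\G)$.

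\subsection{Hexagons sharing a $3$-path}
\label{ssec:three}

\begin{lemma}
\label{lem:partners}
If $\G$ has a pair of partners, then $\G\cong\Psi_n$ for some $n\ge7$.
\end{lemma}

\begin{proof}
All vertices have the same positive number of partners. Let $u,u'$ be partners, joined by the paths $ua_ib_iu'$ ($i=1,2,3$), and let $c_i$ and $d_i$ be the third neighbours of $a_i$ and $b_i$. The union $\Theta$ of the three paths has diameter $3$. By the girth condition, it is an induced subgraph and no vertex outside it has two neighbours in it. So the $14$ named vertices are distinct. The girth also gives $c_i\not\sim c_j$ and $c_i\not\sim d_i$. Draw an arrow $i\to j$ whenever $c_i\sim d_j$. Exchanging $u$ and $u'$ reverses all arrows. We claim:
\begin{itemize}
\item[$(*)$] The vertex $b_j$ is a partner of $a_i$ if and only if $i\to j$. Any other partner of $a_i$ is a vertex $c_j$ such that $j\to i$ and $c_i,c_j$ have a common neighbour.
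\end{itemize}
Indeed, the three paths from $a_i$ to a partner $z$ leave through $u$, $b_i$ and $c_i$. The first shows that $z\in\{b_j,c_j\}$ for some $j\ne i$. The vertices $a_i$ and $b_j$ are always joined by $a_iua_jb_j$ and $a_ib_iu'b_j$, and a third path can only be $a_ic_id_jb_j$. If $z=c_j$, then the path through $b_i$ must be $a_ib_id_ic_j$, and the path through $c_i$ supplies the common neighbour. This proves $(*)$.

\smallskip
\emph{Case 1: for some pair of partners, two arrows have the same tail or the same head.}
We may assume $1\to2$ and $1\to3$. Then $\Theta$ and $c_1,d_2,d_3$ span at least $14$ edges on $11$ vertices, so at most $5$ edges leave this set. By Lemma~\ref{lem:cut}, $|V|=14$. This forces $c_i\sim d_j$ for all $i\ne j$, which determines $\G$. In $\Psi_7$, the paths labelled $(1,0,1)$, $(0,1,3)$ and $(3,1,0)$ make $(0,0)$ and $(2,1)$ partners. As $\Psi_7$ has $14$ vertices, it is the graph just determined.

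\smallskip
From now on we assume that Case~1 does not occur. By $(*)$, every index is incident with an arrow. So for any pair of partners we can number the paths so that the arrows are $1\to2$, $2\to3$ and possibly $3\to1$.

\smallskip
\emph{Case 2: every vertex has at least two partners.}
By $(*)$, the arrow $3\to1$ is present, and any two of $c_1,c_2,c_3$ have a common neighbour. This neighbour is not among the $14$ named vertices, and each $c_i$ has only one unnamed neighbour. Hence a single new vertex is adjacent to $c_1,c_2,c_3$. By symmetry, another is adjacent to $d_1,d_2,d_3$. All $16$ vertices now have three neighbours, so $\G$ is determined. In $\Psi_8$, the vertex $(0,0)$ has the partner $(2,1)$ as above, and also the partner $(6,1)$, by the paths labelled $(3,0,3)$, $(0,3,1)$ and $(1,3,0)$. So $\Psi_8$ falls under this case, and $\G\cong\Psi_8$.

\smallskip
\emph{Case 3: every vertex $v$ has exactly one partner $\sigma(v)$.}
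Let $F$ be the set of edges $xy$ with $\sigma(x)\sim\sigma(y)$, and let $M$ be the set of all other edges. Both sets are invariant under $\Aut(\G)$. By $(*)$, the involution $\sigma$ swaps $a_1$ with $b_2$ and $a_2$ with $b_3$. Therefore $ua_1,ua_2,u'b_2,u'b_3\in F$, whereas $a_2b_2\in M$ because $b_3\not\sim a_1$. By vertex-transitivity, every vertex lies on two edges of $F$ and one edge of $M$. In particular $ua_3,u'b_1\in M$. So, for every vertex $u$, the three paths from $u$ to $\sigma(u)$ have types $FFM$, $FMF$ and $MFF$.

Let $p(u)=a_1$, $q(u)=a_2$ and $m(u)=a_3$ be the second vertices of these paths. The map $m$ is an involution because $M$ is a matching. The path $a_2ua_3b_3$ from $a_2$ to its partner has type $FMF$, so $q$ is an involution too. Hence so is $p$, and we may regard $p,q,m$ as the colours of a proper edge-colouring.

Consider the path $ua_2b_2u'b_1a_1$. Its edges $a_2b_2$ and $u'b_1$ have colour $m$. The edges $ua_2$ and $u'b_2$ have colour $q$, since they begin the $FMF$ paths from $u$ and from $u'$. So does $b_1a_1$, since the other $F$-edge at $a_1$ has colour $p$. Thus
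\[
p=qmqmq .
\]
As $\G$ is connected, the edges of colours $m$ and $q$ form a Hamiltonian cycle. Identify its vertices with $\Z_n\times\{0,1\}$ so that $m(g,0)=(g,1)$ and $q(g,0)=(g+1,1)$. Then $p(g,0)=(g+3,1)$, so $\G\cong\Psi_n$. Finally, $n\ge7$ because $|V|\ge14$.
\end{proof}

\subsection{Hexagons sharing a corner but no $3$-path}
\label{ssec:two}

Throughout this subsection we assume that no $3$-path lies on two hexagons. A corner extends to a $3$-path in two ways at a given end, so its weight is at most $2$. The weight equals $2$ exactly when both extensions lie on hexagons, and we then call the corner \emph{heavy}. In particular, every $3$-path containing a heavy corner lies on a hexagon. Let $t$ be the number of heavy corners at a vertex.

If $t\in\{1,2\}$, let $M$ be the invariant perfect matching opposite the heavy corners (for $t=1$) or the non-heavy corners (for $t=2$). Thus the heavy corners are those of type $FF$ in the first case and those of type $FM$ in the second. In both cases every path of type $FFM$ lies on a hexagon. The other extension of its non-heavy corner at the same end then cannot, so
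\begin{equation}
\label{eq:forbidden}
\text{no hexagon contains a path of type }
\begin{cases}
MFM&\text{if }t=1,\\
FFF&\text{if }t=2.
\end{cases}
\end{equation}

We shall find a hexagon $C=v_0v_1\dots v_5$ all of whose corners are heavy, so we first describe the surroundings of such a hexagon. Indices are taken modulo $6$. Let $w_i$ be the third neighbour of $v_i$. By the girth condition, the $w_i$ are distinct and lie outside $C$. They are pairwise non-adjacent, since an edge between two of them would create a shorter cycle or a pair of partners. The second hexagon through the corner of $C$ at $v_i$ shares no $3$-path with $C$, so it has the form
\[
C_i=w_{i-1}v_{i-1}v_iv_{i+1}w_{i+1}x_i .
\]
No $x_i$ is one of the $v_j$ or $w_j$, and $x_i\ne x_j$ when $i-j$ is odd, because $\G$ is cubic. If two of $x_1,x_3,x_5$ coincide, then that vertex is adjacent to $w_0,w_2,w_4$, and all three coincide because there are no $4$-cycles. The same holds for $x_0,x_2,x_4$.

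A hexagon through $P_i=w_iv_iv_{i+1}w_{i+1}$ shares no $3$-path with $C_{i+1}$ or $C_i$, so it uses neither $w_ix_{i+1}$ nor $w_{i+1}x_i$. Hence:
\begin{itemize}
\item[$(\dagger)$] If $P_i$ lies on a hexagon, then the neighbour of $w_i$ other than $v_i,x_{i+1}$ is adjacent to the neighbour of $w_{i+1}$ other than $v_{i+1},x_i$.
\end{itemize}

\begin{lemma}
\label{lem:two}
If $t\ge2$, then $\G$ is isomorphic to $\Sigma_3$ or to the Desargues graph.
\end{lemma}

\begin{proof}
If $t=3$, let $C$ be any hexagon. Every $P_i$ then lies on a hexagon.

If $t=2$, let $C$ be the hexagon through a path of type $MFM$. By~\eqref{eq:forbidden}, $C$ has type $MFMFMF$, so all its corners are heavy. Say $v_iv_{i+1}\in M$ for even $i$. For these $i$, the path $P_i$ has type $FMF$ and so lies on a hexagon. Also $C_{i+1}$ begins with a path of type $FMFF$, so $w_{i+2}x_{i+1}\in M$ by~\eqref{eq:forbidden}. Since $M$ is a matching, $x_1,x_3,x_5$ are distinct. By symmetry, so are $x_0,x_2,x_4$.

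Now let $t$ be $2$ or $3$, and suppose that the six $x_i$ are distinct. Applying $(\dagger)$ with $i=0,2,4$ gives $x_5\sim x_2$, $x_1\sim x_4$ and $x_3\sim x_0$. This determines $\G$ as a graph on $18$ vertices.

Otherwise $t=3$, and we may assume $x_1=x_3=x_5$. For even $i$, let $y_i$ be the neighbour of $w_i$ other than $v_i$ and $x_1$. These three vertices are distinct, as there are no $4$-cycles. If $x_0,x_2,x_4$ were distinct, then $(\dagger)$ with $i=2,5$ would give $x_4$ the four neighbours $w_3,w_5,y_2,y_0$. So $x_0=x_2=x_4$, and we define $y_i$ for odd $i$ in the same way. Now $(\dagger)$ gives $y_i\sim y_{i+1}$ for all $i$. Since $y_i\ne y_{i+2}$, the $y_i$ form a hexagon. It contains none of the $v_j$, $w_j$ or $x_j$, so $\G$ is determined as a graph on $20$ vertices.

Thus there is at most one possibility of order $18$ and one of order $20$. By Section~\ref{ssec:special}, in $\Sigma_3$ and in the Desargues graph every $3$-path lies on exactly one hexagon, so they are these two graphs.
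\end{proof}

\begin{lemma}
\label{lem:one}
If $t=1$, then $\G$ is isomorphic to $\Sigma_n$ or $\Delta_n$ for some $n\ge3$.
\end{lemma}

\begin{proof}
Every path of type $FFF$ lies on a hexagon, and by~\eqref{eq:forbidden} this hexagon has at most one edge in $M$. Suppose that some hexagon has exactly one. As $\Aut(\G)$ is transitive on $M$, there are then at least $|V|/2$ such hexagons. Each contains three paths of type $FFF$, and no such path is counted twice. But there are only $|V|$ paths of this type, a contradiction. Hence every cycle of $F$ is a hexagon.

Call a set of three alternate vertices on a cycle of $F$ a \emph{triple}. Let $\alpha(v)$ be the vertex antipodal to $v$ on its $F$-cycle, and let $\mu(v)$ be its neighbour in $M$. Take any cycle of $F$ as $C$; all its corners are heavy. We have $w_i=\mu(v_i)$, so all edges $w_ix_{i\pm1}$ lie in $F$. No vertex lies on three edges of $F$, so the $x_i$ are distinct. Hence $w_0x_1w_2x_3w_4x_5$ and $w_1x_2w_3x_4w_5x_0$ are two further cycles of $F$.

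It follows that $\mu$, like $\alpha$, maps every triple onto a different triple. Every edge leaving a triple $T$ ends in $\alpha(T)$ or $\mu(T)$. By connectivity, the triples therefore form a single cyclic sequence
\[
T,\quad \alpha(T),\quad \mu\alpha(T),\quad \alpha\mu\alpha(T),\quad\dots
\]
of length $2n$, where $n\ge3$ is the number of cycles of $F$. The map $\beta=(\mu\alpha)^n$ permutes $T$.

The graph $\G$ is determined by $n$ and the cycle type of $\beta$ on $T$. Indeed, transport a numbering of $T$ along the sequence by $\alpha$ and $\mu$. Then $F$ joins vertices with different numbers and $M$ joins vertices with equal numbers, except at the last step, which is given by $\beta$.

Since $\beta$ commutes with the transitive group $\Aut(\G)$, all its cycles have the same length. So it acts on $T$ as the identity or as a $3$-cycle. The graph~\eqref{eq:chain} has the structure just described: $M$ consists of the edges labelled $f$, the triples are the sets $(g+\la d\ra)\times\{i\}$, and $\alpha(g,i)=(g,1-i)$. There $\beta$ acts on $A\times\{1\}$ as translation by $nf$. Thus the two possibilities give $\Sigma_n$ and $\Delta_n$.
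\end{proof}

\subsection{Hexagons sharing no corner}

\begin{lemma}
\label{lem:generic}
Suppose that no corner lies on two hexagons. Then $h\in\{1,2,3\}$. Accordingly, $\G$ satisfies {\rm (c)}, satisfies {\rm (b)}, or satisfies {\rm (a)} with signature $(2,2,2)$.
\end{lemma}

\begin{proof}
At each vertex, $h$ corners have weight $1$ and the others have weight $0$. So $1\le h\le3$, and the signature is $(0,1,1)$, $(1,1,2)$ or $(2,2,2)$, respectively.

If $h=1$, let $M$ be the matching opposite the corners of weight $1$. The cycles of $F$ are the hexagons of $\G$, so $\G/F$ is $6$-regular, and (c) holds by Section~\ref{ssec:schemes}.

If $h=2$, let $M$ be the matching opposite the corners of weight $0$. Every hexagon alternates between $M$ and $F$, so the common length $\ell$ of the cycles of $F$ is at least $7$. The hexagons and the cycles of $F$ together contain each corner once, and hence are the faces of a map. Shrinking each face bounded by $F$ to a point gives a map of type $\{3,\ell\}$ with skeleton $\G/F$, whose truncation has skeleton $\G$. The group $\Aut(\G)$ acts on this map and is transitive on its arcs, so (b) holds.

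If $h=3$, the hexagons are the faces of a vertex-transitive map of type $\{6,3\}$, which is toroidal by Lemma~\ref{lem:maps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:faces}]
Let $\G$ be vertex-transitive. If two hexagons share a corner, then Lemmas~\ref{lem:partners}, \ref{lem:two} and~\ref{lem:one} show that $\G$ is the Desargues graph or a graph in the table. The latter satisfy (a) by Lemma~\ref{lem:maps}. If no two hexagons share a corner, Lemma~\ref{lem:generic} applies.

Conversely, the graphs in (a) are vertex-transitive by Lemma~\ref{lem:maps}, those in (b) and (c) by Section~\ref{ssec:schemes}, and the Desargues graph by Section~\ref{ssec:special}. That section also established the girths and signatures of the Desargues graph and of the graphs in the table.

Finally, let $\G$ be a graph in class (a) that is not in the table. It is vertex-transitive, and by Section~\ref{ssec:special} it is not the Desargues graph. By the first paragraph, no corner of $\G$ lies on two hexagons. Every corner lies on a face, so the faces are the only hexagons and the signature is $(2,2,2)$.
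\end{proof}

\end{document}
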